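\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dual}{\vee}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
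\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Connections around points of type 4]{Convergence of connections around points of type 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kedlaya, the convergence polygon of a connection on a Berkovich curve is constant near each point of type 4. We give a simpler proof, valid in every rank and over every complete nonarchimedean field of characteristic $0$. Its main component is a short construction of a canonical cover which removes the irregularity of a solvable module on an annulus.
\end{abstract}

\maketitle

\section*{Introduction}

The local solutions of a differential equation over a nonarchimedean field converge on discs whose sizes vary from point to point. The study of this variation goes back to Dwork, and was carried over to Berkovich curves by Baldassarri \cite{baldassarri}. Pulita \cite{pulita} and Poineau--Pulita \cite{poineau-pulita} then showed that the radii of convergence, which together form the \emph{convergence polygon}, are locally constant away from a locally finite graph.

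These results leave open the possibility that the graph ends at a point of type 4. Kedlaya excluded this by proving that \emph{the convergence polygon is constant in a neighborhood of every point of type 4} \cite[Lemma~4.5.14, Theorem~4.5.15]{kedlaya}. His argument, with the corrections of Kedlaya--Shiho \cite{kedlaya-shiho}, is the only one known to us. The theorem has lately been used in $p$-adic Hodge theory \cite{dmy, du}.

The difficulty lies with the radii which equal the diameter of the point, in residue characteristic $p>0$. Kedlaya deals with them by extending the local monodromy theorem to all solvable modules on an annulus (see also \cite[Theorem~22.1.4]{kedlaya-book2}). This produces an extension of local fields which is invariant under translations, and he bounds its ramification. We keep this plan, but replace the arguments which carry it out.
\begin{itemize}
\item
The monodromy theorem in \cite{kedlaya} rests on the finiteness of a wild Tannakian group. That requires Jordan's theorem, refined decompositions over annuli, and estimates for tensor powers, and it is one of the points repaired in \cite{kedlaya-shiho}. We need none of this. Instead, Schur's lemma shows in a few lines that a simple quotient of the Tannakian group carries no irregularity; see \S\ref{subsec:monodromy}.

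\item
This leaves modules of cyclic type, which we treat by Galois descent along $u \mapsto u^{p^h}$; see \S\ref{subsec:cyclic}. We use no test modules, no integrality theorem for slopes, and no Dwork or Artin--Hasse exponentials.

\item
The ramification bound is obtained in \cite{kedlaya} by following an algebraic group action up a tower of Artin--Schreier extensions. We deduce it from the fact that a ramification break has bounded denominator; see \S\ref{subsec:breaks}.

\item
The radii smaller than the diameter are handled by one pushforward, with no induction; see \S\ref{subsec:type4}.
\end{itemize}

The theorem is proved for discs as Theorem~\ref{T:disc} and for curves as Theorem~\ref{T:curve}. Its consequence for controlling graphs is Theorem~\ref{T:graph}. No result of \cite{kedlaya} and no form of the local monodromy theorem is assumed. The facts about differential equations that we quote are listed in Proposition~\ref{P:standard} and Definition~\ref{D:slopes}; they come from the book \cite{kedlaya-book}, and all of them are also used in the original proof.

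Several other ideas are borrowed. The use of the Tannakian group and of endomorphism modules in monodromy theorems is due to Andr\'e \cite{andre} and Mebkhout \cite{mebkhout}. The action of $p$-power roots of unity through Taylor series comes from the theory of exponents of Christol--Mebkhout and Dwork \cite[Chapter~13]{kedlaya-book}. The separation of a module of rank $1$ into three factors is taken from \cite{pulita-rank1}. Formulas for the image of a disc under a cover, of the kind used below, appear in \cite{ramero, bojkovic-poineau}. Lemma~\ref{L:constant} and the compactness argument of \S\ref{subsec:graphs} follow \cite{kedlaya}.

\section{Preliminaries}

We first fix notation, collect the standard results that we need, and prove one lemma in characteristic $p$.

\setcounter{theorem}{0}
\begin{notation}
Let $K$ be an analytic field (a complete nonarchimedean field) of characteristic $0$ and residue characteristic $p \geq 0$, with completed algebraic closure $\CC$. Put $\omega = |p|^{1/(p-1)}$ if $p>0$ and $\omega = 1$ otherwise. A \emph{module} on an analytic curve means a vector bundle with connection. We write $D(z,s)$ for the open disc with center $z$ and radius $s$, and $\eta_{z,\rho}$ for the Gauss point of the closed disc with center $z$ and radius $\rho$.
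\end{notation}

\subsection{Radii of convergence}

\begin{defn}
Let $M$ be a module of rank $n$ on a disc or annulus $X$ in the $t$-line. Given $y \in X$, choose a point $z$ above $y$ which is rational over some analytic field $\Omega \supseteq K$. When $D(z,s) \subseteq X_\Omega$, let $h(M,y,s)$ be the dimension of the space of horizontal sections of $M$ on $D(z,s)$. This does not depend on $\Omega$ or $z$, because the formation of horizontal sections commutes with extension of analytic fields. The \emph{radii of convergence} of $M$ at $y$ are
\[
s_i(M,y) = \sup\{s : h(M,y,s) \geq n-i+1\} \qquad (i=1,\dots,n).
\]
We also put
\[
R_i(M,\rho) = \min\{\rho, s_i(M,\eta_{0,\rho})\}, \qquad \IR(M,\rho) = R_1(M,\rho)/\rho.
\]
By \cite[Theorem~11.9.2]{kedlaya-book}, these are the generic subsidiary radii and the intrinsic radius of that book.
\end{defn}

\begin{prop} \label{P:standard}
Let $M$ be as above, and write $R_i = R_i(M,\rho)$.
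\begin{enumerate}
\item[(a)]
The intrinsic radius is unchanged by duality, and that of an extension is the minimum of those of its two terms. The intrinsic radius of a tensor product is at least the minimum of those of the factors, with equality when they differ.
\item[(b)]
As a function of $\log \rho$, each $\log R_i$ is continuous and piecewise affine, and $\log (R_1 \cdots R_i)$ is concave. If $X$ is a disc centered at $0$, then $R_1 \cdots R_i$ is nonincreasing near any $\rho$ at which $R_i < \rho$.
\item[(c)]
If $X$ contains the disc $|t| \leq \rho$ (resp.\ the circle $|t| = \rho$), then $M$ is trivial on $D(z,R_1)$ for every point $z$ of that disc (resp.\ circle).
\item[(d)]
Let $X$ be the annulus $\alpha < |t| < \gamma$ (resp.\ the disc $|t| < \gamma$). Suppose that for $\rho \in (\alpha,\gamma)$ we have $R_i < R_{i+1}$, and that $\log(R_1 \cdots R_i)$ is affine in $\log \rho$ (resp.\ constant) there. Then $M$ is the direct sum of two modules whose radii on $(\alpha,\gamma)$ are $R_1,\dots,R_i$ and $R_{i+1},\dots,R_n$.
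\item[(e)]
Let $v$ be a cyclic vector of $M$ at $\eta_{0,\rho}$ for the derivation $d/dt$, and write $\nabla^n v = \sum_{j<n} a_j \nabla^j v$. Then the $R_i$ less than $\omega\rho$ are the numbers $\omega/|\lambda|$, where $\lambda$ runs over the roots of $T^n - \sum_j a_j T^j$ with $|\lambda| > \rho^{-1}$.
\item[(f)]
If $R_1 < \rho$, then at least $n$ of the radii $R_j(\End M,\rho)$ exceed $R_1$.
\end{enumerate}
\end{prop}
\begin{proof}
In \cite{kedlaya-book}, see Lemma~6.2.8 for (a), Theorem~11.3.2 for (b), Theorem~9.6.1 (Dwork's transfer theorem) for (c), Theorems~12.4.1 and~12.4.2 for (d), and Corollary~6.5.4 for (e). By Theorem~10.6.7 there, over a finite tamely ramified extension of $\calH(\eta_{0,\rho})$ the module $M$ is a direct sum of modules $V$, each satisfying $\IR(V) = 1$ or $\IR(\End V) > \IR(V)$. Such an extension does not change the radii (Proposition~10.6.6), so the summands $\End V$ of $\End M$ yield (f).
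\end{proof}

\subsection{A lemma on ramification breaks} \label{subsec:breaks}

In this subsection, $k$ is an algebraically closed field of characteristic $p>0$. The facts used about ramification groups are in \cite[Chapter~IV]{serre}.

\begin{defn}
Let $E/F$ be a finite Galois extension of complete discretely valued fields with residue field $k$, and let $G$ be its group. For $g \in G \setminus \{1\}$, put $i(g) = v_E(g(\varpi)/\varpi - 1)$, where $\varpi$ is a uniformizer of $E$. The highest ramification break in the upper numbering is
\begin{equation} \label{eq:break}
b(E/F) = \frac{1}{|G|} \Bigl( \max_{g \neq 1} i(g) + \sum_{g \neq 1} i(g) \Bigr),
\end{equation}
interpreted as $0$ if $G$ is trivial. In particular, $b(E/F) \in |G|^{-1}\ZZ$.
\end{defn}

The next lemma takes the place of \cite[Proposition~1.2.6]{kedlaya}.

\begin{lemma} \label{L:translation}
Let $E$ be a finite Galois extension of $F = k((u^{-1}))$. If every translation $u \mapsto u+e$ with $e \in k$ extends to an automorphism of $E$, then $b(E/F) \leq 1$.
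\end{lemma}
\begin{proof}
The extensions of the translations form a group $\Gamma$, which is an extension of $k$ by $G = \Gal(E/F)$. It is an infinite torsion group. All conjugates of $\gamma \in \Gamma$ lie in $\gamma G$, so every finite subset of $\Gamma$ has centralizer of finite index. Adjoining one element at a time, we thus obtain an infinite abelian subgroup $B$ centralizing $G$. The $p$-th power map $B \to G$ has infinite kernel, and this kernel is an $\FF_p$-vector space. Hence $B$ has arbitrarily large finite subgroups $A$ with $A \cap G = 1$.

Fix such an $A$ and put $H = G \times A = \Gal(E/F^A)$. Every nontrivial translation of $F$ has $i = 1$, so the only break of $F/F^A$ is $1$. For $v > 1$, the ramification group $H^v$ therefore lies in $G$, and by Herbrand's theorem
\[
H^v = G^{\,1 + |A|(v-1)}.
\]
This group maps isomorphically onto $(H/A)^v$. So if $b = b(E/F)$ exceeds $1$, then
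\[
b(E^A/F^A) = 1 + (b-1)/|A|.
\]
The left side belongs to $|G|^{-1}\ZZ$, which is impossible once $|A| > (b-1)|G|$.
\end{proof}

\section{Solvable modules over annuli} \label{sec:solvable}

We next construct, for each solvable module, a canonical cover on which it satisfies the Robba condition.

\setcounter{theorem}{0}
\begin{hypothesis}
Throughout \S\ref{sec:solvable}, we work over an algebraically closed analytic field $L$ of characteristic $0$ whose residue field $k$ has characteristic $p>0$.
\end{hypothesis}

\subsection{Germs of annuli}

\begin{defn}
By a \emph{germ} $\calA$ with coordinate $u$, we mean the system of annuli $1 < |u| < \gamma$ as $\gamma \to 1^+$. Functions, modules and covers on $\calA$ are defined on one of these annuli and are considered up to shrinking it.

A function $f = \sum_j a_j u^j$ on $\calA$ satisfies $\limsup_{\rho \to 1} |f|_\rho \leq 1$ if and only if $|a_j| \leq 1$ for all $j$. It then has a reduction $\overline{f}$ in the field $E_\calA = k((u^{-1}))$. If $\overline{f}$ is nonzero with leading term of degree $m$ in $u$, then $|f|_\rho = \rho^m$ for $\rho$ near $1$. If $\overline{f} = 0$, then for each $N$ we have $|f|_\rho \leq \rho^{-N}$ for $\rho$ near $1$. It follows that the valued field $E_\calA$ is independent of the coordinate, and is functorial for finite maps of germs.

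A \emph{symmetry} of $\calA$ is an automorphism of $\calA$ which is semilinear for an isometric automorphism of $L$ acting trivially on $k$. A symmetry preserves the norms $|\cdot|_\rho$ and the radii of modules, and induces a continuous $k$-linear automorphism of $E_\calA$.
\end{defn}

\begin{defn} \label{D:slopes}
A module $M$ on $\calA$ is \emph{solvable} if $\IR(M,\rho) \to 1$ as $\rho \to 1$. In this case, the slope decomposition of Christol--Mebkhout \cite[Theorem~12.6.4]{kedlaya-book} gives $M = \bigoplus_{\beta \geq 0} M^\beta$, where all radii of $M^\beta$ equal $\rho^{1-\beta}$ for $\rho$ near $1$. The $\beta$ with $M^\beta \neq 0$ are the \emph{slopes} of $M$. We say that $M$ \emph{satisfies the Robba condition}, or simply \emph{is Robba}, if $M = M^0$. By Proposition~\ref{P:standard}(a), an upper bound on the slopes is inherited by subquotients, extensions, duals and tensor products.
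\end{defn}

\begin{defn} \label{D:group}
The modules on $\calA$ form a Tannakian category over $L$. As $L$ is algebraically closed, the subcategory $[M]$ generated by a module $M$ is equivalent to the category of representations of an algebraic group $G(M)$ \cite[Corollaire~6.20]{deligne}.

If $H$ is a finite quotient of $G(M)$, then the algebra of functions on $H$ is an algebra in $[M]$. It has the form $\pi_* \calO$ for a connected Galois cover $\pi$ of $\calA$ with group $H$. (All covers are finite \'etale.) Modules on the cover are the same as $\pi_*\calO$-modules on $\calA$, so the group of $\pi^* M$ is the kernel of $G(M) \to H$.

In particular, a finite group $X$ of isomorphism classes of modules of rank $1$ determines a connected abelian cover $\pi\colon \calA_X \to \calA$ with $\pi_* \calO = \bigoplus_{Q \in X} Q$. It trivializes each $Q \in X$, and is unique up to isomorphism.
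\end{defn}

\subsection{Finite covers}

We use the following standard description of a finite cover $Y$ near a point $x$ of type 2 in the interior of a domain in the affine line (see for instance \cite[\S 4]{abbr}). The branches of $Y$ at a point $y$ above $x$ correspond to the closed points of the projective residue curve $C_y$. The inverse image of a sufficiently short open annulus along a branch at $x$ is a disjoint union of open annuli, one along each branch above it.

\begin{lemma} \label{L:cover}
Let $\pi\colon \calB \to \calA$ be a Galois cover with group $G$, and suppose that $\calB$ is itself a germ.
\begin{enumerate}
\item[(a)]
Pullback along $\pi$ preserves solvability and the Robba condition.
\item[(b)]
If $\pi_*\calO$ is solvable, then $G$ acts faithfully on $E_\calB$.
\item[(c)]
If $G$ acts faithfully on $E_\calB$, then $E_\calB/E_\calA$ is Galois with group $G$, and any module $M$ for which $\pi^* M$ is Robba has slopes at most $b(E_\calB/E_\calA)$.
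\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $d = |G| > 1$. Let $w$ be a coordinate on $\calB$, so that $|u| = |w|^d$. Let $z$ be a rational point, over some extension of $L$, above the Gauss point $|w| = \rho^{1/d}$. For $g \in G$ put
\[
\delta_g = |g(w)/w - 1|_{\rho^{1/d}} \leq 1, \qquad \delta = \min_{g \neq 1} \delta_g.
\]
On $D(z,|z|)$, the function $u - u(z)$ has supremum $\rho$. Its zeroes there are simple, and are the points $gz$ with $\delta_g<1$; such a point lies at distance $\delta_g|z|$ from $z$. So for $s \leq 1$, the map $\pi$ carries $D(z,s|z|)$ onto $D(\pi(z), \Phi(s)\rho)$, where
\[
\Phi(s) = \prod_{g \in G} \max\{s,\delta_g\} \leq s.
\]
This proves (a).

The inverse image of $D(\pi(z),\Phi(s)\rho)$ is the union of the discs $D(gz,s|z|)$. Hence $\pi$ splits over this disc if and only if $s \leq \delta$, and so $\IR(\pi_*\calO,\rho) = \Phi(\delta) \leq \delta$. If $\pi_* \calO$ is solvable, then $\delta$ is bounded below by a fixed power of $\rho$. For $g \neq 1$, the function $g(w)/w-1$ then has nonzero reduction. This proves (b).

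In (c), the extension $E_\calB/E_\calA$ has degree $d$, so it is Galois with group $G$. For $\rho$ near $1$ we have $\delta_g = \rho^{-i(g)/d}$, whence $\Phi(\delta) = \rho^{-b(E_\calB/E_\calA)}$ by \eqref{eq:break}. Since $\pi^*M$ is trivial on $D(z,\delta|z|)$, which maps isomorphically onto its image, we get $\IR(M,\rho) \geq \Phi(\delta)$.
\end{proof}

The following fact is known; compare \cite[\S 1.5]{kedlaya-families}. We give a proof which is independent of the monodromy theorem.

\begin{lemma} \label{L:tame}
Let $\pi\colon Y \to \calA$ be a connected Galois cover such that $\pi_*\calO$ is Robba. Then $\pi$ is a Kummer cover $u = w^m$ with $p \nmid m$. In particular, a Robba module of rank $1$ and finite order has order prime to $p$, and has connection form $a\,du/u$ for some $a \in \QQ$.
\end{lemma}
\begin{proof}
Represent $\calA$ by an annulus on which $\IR(\pi_*\calO,\rho) = 1$ for all $\rho$. It is enough to show that the Galois group $G$ is cyclic of order $m$ prime to $p$: the rest then follows from Kummer theory, since on a closed subannulus every unit is a power of $u$ times an $m$-th power. We may thus enlarge $L$ so that $|L^\times| = \RR_{>0}$.

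Let $\Sigma$ be the skeleton of the annulus. By Proposition~\ref{P:standard}(c), $\pi$ splits over each open disc making up the complement of $\Sigma$. So $\Sigma' = \pi^{-1}(\Sigma)$ is connected. Moreover, for $y \in \Sigma'$ the stabilizer $G_y$ acts freely on the points of $C_y$ lying above $\PP^1_k \setminus \{0,\infty\}$. Thus $G_y$ acts faithfully on $C_y$, and $C_y \to \PP^1_k$ is a Galois cover with group $G_y$, unramified away from $0$ and $\infty$.

Let $I$ be the inertia group at a point of $C_y$ above $0$ or $\infty$. It preserves a short annulus along the corresponding branch, and fixes each point $y' \in \Sigma'$ of the skeleton of this annulus. By the previous paragraph, $I$ acts faithfully on $C_{y'} \cong \PP^1_k$. It fixes the two directions along the skeleton, so it embeds in $k^\times$. Therefore $C_y \to \PP^1_k$ is tame. By the Riemann--Hurwitz formula, it is totally ramified at $0$ and $\infty$, and so is cyclic of degree prime to $p$.

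Total ramification means that $\Sigma' \to \Sigma$ is a local homeomorphism at $y$. This map is thus a connected covering of an interval, hence a bijection, and so $G = G_y$.
\end{proof}

\subsection{Modules of cyclic type} \label{subsec:cyclic}

A module $V$ is of \emph{cyclic type} if $\End V$ is Robba. We show that a solvable module of cyclic type becomes Robba after a twist of $p$-power order. The twist is first found approximately.

\begin{lemma} \label{L:approx}
Let $V$ be a module of rank $n>0$ on the annulus $\alpha \leq |u| \leq \gamma$, with $\IR(\End V,\rho) = 1$ for all $\rho \in [\alpha,\gamma]$. For each $\theta \in (0,1)$, we can write $V \cong Q \otimes N$ with $\rank Q = 1$ and $\IR(N,\rho) \geq \theta$ for all $\rho \in [\alpha,\gamma]$.
\end{lemma}
\begin{proof}
Let $O$ be the ring of functions on the annulus, a principal ideal domain. Let $q$ be a power of $p$, and let $O'$ be the subring of functions of $u^q$. Then $O/O'$ is Galois with group $\mu_q$.

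Every unit of $O'$ is the norm of a unit of $O$. Indeed, a unit sufficiently close to $1$ is a $q$-th power in $O'$, so by approximation we need only consider Laurent polynomials in $u^q$. These are products of constants, of $u^{\pm q}$, and of factors $u^q - a^q$ with $|a| \notin [\alpha,\gamma]$, all of which are norms.

Since $\End V$ has intrinsic radius $1$, the Taylor series
\[
\zeta \cdot f = \sum_{j \geq 0} (\zeta-1)^j u^j\, \frac{\nabla^j(f)}{j!} \qquad (\zeta \in \mu_q,\ f \in \End V)
\]
converge. They define a semilinear action of $\mu_q$ on the algebra $\End V$. Automorphisms of a matrix algebra over a principal ideal domain are inner, so a generator of $\mu_q$ acts as conjugation by a semilinear bijection $\Theta$ of $V$. Then $\Theta^q$ is a scalar commuting with $\Theta$, and so is a unit of $O'$. Because this unit is a norm, we can rescale $\Theta$ to achieve $\Theta^q = 1$. By Galois descent, $V$ has a basis fixed by $\Theta$. In this basis, $\mu_q$ acts on $\End V$ entry by entry.

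Let $Q$ be the module of rank $1$ whose connection form is $1/n$ times the trace of the connection matrix in this basis, and put $N = Q^\dual \otimes V$. Take a rational point $z$ above $\eta_{0,\rho}$. Let $U$ be the fundamental solution matrix of $N$ at $z$ with $U(z) = 1$; it has determinant $1$. For each constant matrix $C$, the matrix $UCU^{-1}$ is a horizontal section of $\End V$. It therefore converges on $D(z,\rho)$ and is fixed by the Taylor action. So its entries are analytic functions of
\[
\tau = (u/z)^q - 1
\]
on the disc $|\tau| < 1$.

On the closed disc $|\tau| \leq |p|$, the automorphism $C \mapsto UCU^{-1}$ is conjugation by an invertible analytic matrix $Z(\tau)$, which we may normalize so that $Z(0) = 1$. Near $z$, we then have
\[
U = (\det Z)^{-1/n} Z.
\]
As $\det Z$ is a unit with value $1$ at $\tau = 0$, we have $|\det Z - 1| \leq |\tau/p|$. By the binomial series, $U$ converges for $|\tau| < \omega|np|$. For $q$ large in terms of $\theta$ and $n$ alone, this region contains $D(z,\theta\rho)$.
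\end{proof}

\begin{prop} \label{P:cyclic}
Let $V$ be a nonzero solvable module of cyclic type on $\calA$. Then there is a unique module $P_V$ on $\calA$ of rank $1$ and $p$-power order such that $P_V^\dual \otimes V$ is Robba. Moreover, $P_V$ is solvable, and extends to a module of $p$-power order on a disc of radius greater than $1$.
\end{prop}
\begin{proof}
Fix $\gamma>1$ such that $V$ is defined and $\IR(\End V,\rho) = 1$ for $1 < \rho \leq \gamma$. Choose $\theta \in (\gamma^{-1/2},1)$, and then $\alpha \in (1,\gamma)$ with $\IR(V,\alpha) \geq \theta$. Write $V \cong Q \otimes N$ on $[\alpha,\gamma]$ as in Lemma~\ref{L:approx}. Since $Q$ is a summand of $V \otimes N^\dual$, we have $\IR(Q,\alpha) \geq \theta$.

Split the connection form $\sum_j a_j u^j\,du/u$ of $Q$ according to the sign of $j$, to obtain $Q = Q_+ \otimes Q_0 \otimes Q_-$. Here $Q_+$ extends to the disc $|u| \leq \gamma$, and $Q_-$ extends to the disc $|u| \geq \alpha$ around $\infty$. By Proposition~\ref{P:standard}(b), wherever they are less than $1$, the function $\IR(Q_+,\cdot)$ is strictly decreasing and $\IR(Q_-,\cdot)$ is strictly increasing. The function $\IR(Q_0,\cdot)$ is constant. So two of these three functions share a value less than $1$ at only finitely many $\rho$. By Proposition~\ref{P:standard}(a) and continuity, $\IR(Q,\cdot)$ is their minimum. Hence $Q_0$ and $Q_-$ have intrinsic radius at least $\theta$ at $\alpha$, and then on all of $[\alpha,\gamma]$. It follows that
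\begin{equation} \label{eq:twist}
\IR(Q_+^\dual \otimes V,\rho) \geq \theta \qquad (\alpha \leq \rho \leq \gamma).
\end{equation}

Let $Q_+'$ arise from another choice of $\theta$ and $\alpha$. Then $Q_+^\dual \otimes Q_+'$ is a summand of $(Q_+^\dual \otimes V) \otimes (Q_+'^{\,\dual} \otimes V)^\dual$, so its intrinsic radius at $\gamma$ is at least $\gamma^{-1/2}$. By Proposition~\ref{P:standard}(c), it is trivial on the disc $|u| < \gamma^{1/2}$. The restriction $P_V$ of $Q_+$ to this disc is therefore independent of the choices. Letting $\theta$ and $\alpha$ tend to $1$ in \eqref{eq:twist}, we see that $P_V^\dual \otimes V$ is Robba. For large $m$, the series $\exp(p^m \sum_{j>0} a_j u^j/j)$ converges on the same disc, so $P_V$ has $p$-power order there.

Finally, $P_V$ is a summand of $V \otimes (P_V^\dual \otimes V)^\dual$, and so is solvable. The quotient of two candidates for $P_V$ is Robba of $p$-power order, hence trivial by Lemma~\ref{L:tame}.
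\end{proof}

\begin{cor} \label{C:abelian}
Let $X$ be a finite group of solvable modules of rank $1$ on $\calA$. Then $\calA_X$ is a germ, and its Galois group over $\calA$ acts faithfully on $E_{\calA_X}$.
\end{cor}
\begin{proof}
For $Q \in X$, the module $P_Q^\dual \otimes Q$ is Robba of finite order. By Lemma~\ref{L:tame} and Proposition~\ref{P:cyclic}, $Q$ extends to a module of finite order on a punctured disc $0 < |u| < \gamma$ with $\gamma > 1$. So $\calA_X$ is a component of the restriction to $\calA$ of a cover of such a punctured disc. It thus consists of short annuli along one branch at a point above $\eta_{0,1}$, and so is a germ. Faithfulness follows from Lemma~\ref{L:cover}(b).
\end{proof}

\subsection{Local monodromy} \label{subsec:monodromy}

Call an algebraic group \emph{simple} if it is nonabelian and has no closed normal subgroups other than $1$ and itself. Such a group is either a finite simple group or a connected simple group of adjoint type.

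\begin{lemma} \label{L:simple}
Let $M$ be a solvable module on $\calA$, and let $S$ be a simple quotient of $G(M)$. Then every representation of $S$, viewed as a module, is Robba.
\end{lemma}
\begin{proof}
Any nontrivial representation of $S$ is faithful, and so generates all the others. Take a nontrivial irreducible one $V$. It has rank at least $2$ and a single slope $\beta$, and we must show that $\beta = 0$. If not, let $W$ be the part of $\End V$ of slopes less than $\beta$. By Proposition~\ref{P:standard}(f), $W$ has rank at least $2$. By Schur's lemma, $S$ acts nontrivially on $W$. Then $V \in [W]$, so $V$ has slope less than $\beta$, a contradiction.
\end{proof}

Parts (a) and (b) of the next theorem recover \cite[Theorem~3.8.21]{kedlaya} over $L$.

\begin{theorem} \label{T:monodromy}
For each solvable module $M$ on $\calA$, there exist a germ $\calB$ and a Galois cover $\pi\colon \calB \to \calA$ with the following properties.
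\begin{enumerate}
\item[(a)]
The Galois group acts faithfully on $E_\calB$.
\item[(b)]
The module $\pi^* M$ is Robba.
\item[(c)]
Every symmetry $\sigma$ of $\calA$ with $\sigma^* M \cong M$ lifts to a symmetry of $\calB$.
\end{enumerate}
\end{theorem}
\begin{proof}
We build $\pi$ as a tower of covers of the form $\calA_X \to \calA$. By Corollary~\ref{C:abelian} and Lemma~\ref{L:cover}(a), each stage is a germ on which $M$ remains solvable.

First take $X$ to be the group of objects of $[M]$ of rank $1$ and finite order, that is, the character group of $\pi_0(G(M))$. If $X$ is nontrivial, passing to $\calA_X$ reduces the order of $\pi_0(G(M))$. After finitely many such steps, $\pi_0(G(M))$ has no nontrivial character. It then has no nonabelian simple quotient either: by Lemma~\ref{L:simple}, the corresponding cover would have $\pi_*\calO$ Robba, contrary to Lemma~\ref{L:tame}. So $G(M)$ is now connected.

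Let $V$ be an irreducible subquotient of $M$ at this stage. The image of $G(M)$ in $\GL(V)$ is connected and reductive, with center consisting of scalars. Its image in $\PGL(V)$ is thus a product of simple groups. Every representation of this product is a sum of tensor products of representations of the factors, so $\End V$ is Robba by Lemma~\ref{L:simple}. For the last step of the tower, take $X$ to be the group generated by the modules $P_V$ of Proposition~\ref{P:cyclic}. On the resulting germ $\calB$, every $V$ becomes Robba, and hence so does $M$. This gives (b).

At each step, $X$ is determined by the isomorphism class of $M$, so it is preserved by any symmetry which preserves $M$. Such a symmetry then has $|X|$ lifts to $\calA_X$, and these preserve the pullback of $M$. This gives (c). Applied to the identity, it also shows that $\pi$ is Galois. An element of the Galois group acting trivially on $E_\calB$ is trivial on each successive stage by Corollary~\ref{C:abelian}, which gives (a).
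\end{proof}

\section{Berkovich discs}

We now apply the preceding results to modules on discs. The residue characteristic is again arbitrary.

\subsection{A criterion for constancy}

The following is a form of \cite[Lemma~4.3.12]{kedlaya}.

\begin{lemma} \label{L:constant}
Let $M$ be a module on a disc containing $\Delta = D(0,\gamma)$. Suppose that as $\rho \to \gamma^-$, each $R_i(M,\rho)$ either is eventually constant or tends to $\gamma$. Then each $s_i(M,\cdot)$ is constant on $\Delta$.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:standard}(d), we have $M|_\Delta = \bigoplus_{a \leq \gamma} M_a$, where the radii of $M_a$ are eventually equal to $a$ if $a<\gamma$, and tend to $\gamma$ if $a = \gamma$. Let $z$ be a rational point of $\Delta$ over some extension of $K$. By Proposition~\ref{P:standard}(c), $M_a$ is trivial on $D(z,a)$.

We claim that $M_a$ has no nonzero horizontal section on $D(z,s)$ if $a < s \leq \gamma$. To see this, move the origin to $z$, which does not change the radii for $\rho$ near $\gamma$. By concavity, $\prod_i R_i(M_a,\rho) \leq a^{\rank M_a}$ for all $\rho<\gamma$. For $a < \rho < s$, every factor is at least $a$, and a horizontal section on $D(z,s)$ would make the last factor equal to $\rho > a$. This proves the claim.

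For $y \in \Delta$ and $s \leq \gamma$, we thus have $h(M,y,s) = \sum_{a \geq s} \rank M_a$, independently of $y$. For $s>\gamma$, the disc $D(z,s)$ itself is independent of $z$.
\end{proof}

\subsection{Points of type 4} \label{subsec:type4}

\begin{hypothesis} \label{H:type4}
In \S\ref{subsec:type4}, let $M$ be a module on an open disc $\DD$, and let $x \in \DD$ be a point of type 4. Except in Theorem~\ref{T:disc}, assume that $K$ is algebraically closed.

The point $x$ is then given by a decreasing family of discs with no common $K$-point, whose radii tend to the diameter $r>0$ of $x$. The field $\calH(x)$ has the same residue field and value group as $K$ \cite[1.4.4]{berkovich}. For $\rho \geq r$, let $x_\rho$ be the point of diameter $\rho$ on the path from $x$ to $\infty$.

Let $L$ be a completed algebraic closure of $\calH(x)$, let $c \in L$ be the image of $t$, and put $u = t-c$. The point $\eta_{c,\rho}$ of $\DD_L$ lies above $x_\rho$. So the radii of $M_L$ in the coordinate $u$ are
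\[
R_i(\rho) = \min\{\rho, s_i(M,x_\rho)\} \qquad (\rho \geq r).
\]
By Proposition~\ref{P:standard}(b), each $R_i$ is a constant times a power of $\rho$ on some interval $[r,r+\epsilon]$.
\end{hypothesis}

\begin{lemma} \label{L:visible}
For $\rho > r$ close to $r$, those $R_i(\rho)$ which are less than $\omega\rho$ belong to a finite set independent of $\rho$.
\end{lemma}
\begin{proof}
Choose a cyclic vector over the field of meromorphic functions on a closed disc around $x$ \cite[Theorem~5.4.2]{kedlaya-book}. A small enough disc around $x$ avoids any given finite set of $K$-points. On such a disc, the vector is cyclic at every point, and each coefficient $a_j$ in Proposition~\ref{P:standard}(e) is zero or a unit. Each $|a_j|$ is then constant, and hence so are the absolute values of the roots.
\end{proof}

\begin{lemma} \label{L:small}
If $R_i(r) < r$, then $R_i(\rho)$ is constant for $\rho \geq r$ close to $r$.
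\end{lemma}
\begin{proof}
For $p=0$, this follows from Lemma~\ref{L:visible} and continuity. Assume $p>0$ and put $\theta = R_i(r)/r$. Choose a power $q$ of $p$ with
\[
\prod_{\zeta \in \mu_q} \max\{\theta,|\zeta-1|\} < \omega.
\]
This is possible because $\prod_{\zeta \neq 1} |\zeta-1| = |q|$, while only finitely many $p$-power roots of unity satisfy $|\zeta-1| < \theta$. Next choose $a \in K$, and put
\[
R = |c-a| > r, \qquad \Psi(s) = \prod_{\zeta \in \mu_q} \max\{s,|\zeta-1|R\}.
\]
Taking $R$ close enough to $r$, we ensure that $|\zeta-1|R < r$ for all $\zeta \in \mu_q$, that $\Psi(\theta r) < \omega r^q$, and that the open disc $\Delta$ of radius $R$ around $x$ lies in $\DD$. Note that $\Psi$ is strictly increasing, and that $\Psi(\rho) = \rho^q$ for $\rho \geq r$.

The rotations $g_\zeta(t) = a + \zeta(t-a)$ move rational points of $\Delta$ by less than $r$, so they preserve $\Delta$ and fix each $x_\rho$. The map $\varphi(t) = (t-a)^q$ makes $\Delta$ a Galois cover of an open disc. For $z$ in $\Delta$ we have $\varphi(t) - \varphi(z) = \prod_\zeta (t - g_\zeta z)$, so the inverse image of $D(\varphi(z),\Psi(s))$ is the union of the discs $D(g_\zeta z,s)$. It follows that $y = \varphi(x)$ is of type 4 and diameter $r^q$, that $\varphi(x_\rho) = y_{\rho^q}$, and that
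\begin{equation} \label{eq:push}
h(\varphi_* M, y_{\rho^q}, \Psi(s)) = m(s)\, h(M,x_\rho,s) \qquad (s<R),
\end{equation}
where $m(s)$ is the number of distinct discs $D(g_\zeta z,s)$.

The function $m(s)$ is positive and nonincreasing. So the left side of \eqref{eq:push} drops at every $s$ at which $h(M,x_\rho,s)$ drops. For $\rho$ close to $r$, the number $\Psi(R_i(\rho))$ is therefore a radius of $\varphi_*M$ at $y_{\rho^q}$, and it is less than $\omega\rho^q$ by continuity. By Lemma~\ref{L:visible} for $\varphi_* M$, it takes only finitely many values. Being continuous, it is constant.
\end{proof}

\begin{prop} \label{P:dichotomy}
Suppose that $p=0$ or $r=1$. Then for $\rho>r$ close to $r$, each $R_i(\rho)$ is either constant or identically equal to $\rho$.
\end{prop}
\begin{proof}
For $p=0$, this follows from Lemma~\ref{L:visible}. So assume that $p>0$ and $r=1$. Let $m$ be the number of indices with $R_i(1) < 1$. By Lemma~\ref{L:small}, the radii $R_1,\dots,R_m$ are constant near $1$. By Proposition~\ref{P:standard}(d), the restriction of $M_L$ to the germ $\calA$ with coordinate $u$ has a direct summand $N$ whose radii are the remaining ones, say
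\[
R_i(\rho) = \rho^{1-\beta_i} \qquad (i>m).
\]
This $N$ is the largest solvable submodule of $M_L$ on $\calA$, and the $\beta_i$ are its slopes.

Take $e \in K$ with $|e| \leq 1$. The translation $t \mapsto t+e$ fixes $x$, so it induces an isometric $K$-automorphism of $\calH(x)$ sending $c$ to $c+e$. Extend this to an automorphism $\sigma_e$ of $L$. Because $L$ has the same residue field $k$ as $K$, the action of $\sigma_e$ on $k$ is trivial. Let $\sigma_e$ act on $\DD_L$ through the coefficients, fixing $t$. It sends $u$ to $u-e$, so it is a symmetry of $\calA$ which induces the translation $u \mapsto u - \overline{e}$ on $E_\calA$. As $M$ is defined over $K$, this symmetry preserves $M_L$, and hence also $N$.

Let $\calB \to \calA$ be the cover given by Theorem~\ref{T:monodromy} for $N$. Every $\sigma_e$ lifts to $\calB$, so every translation of $E_\calA$ extends to $E_\calB$. By Lemma~\ref{L:translation} and Lemma~\ref{L:cover}(c), we have $\beta_i \leq 1$ for all $i>m$.

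Thus every $R_i$ is nondecreasing for $\rho \geq 1$ close to $1$. On the other hand, by Proposition~\ref{P:standard}(b), the product of those $R_i$ which are not identically $\rho$ is nonincreasing. Each of them must then be constant.
\end{proof}

\begin{theorem} \label{T:disc}
Let $M$ be a module on an open disc $\DD$ over any analytic field $K$ of characteristic $0$, and let $x \in \DD$ be of type 4. Then every $s_i(M,\cdot)$ is constant on some neighborhood of $x$.
\end{theorem}
\begin{proof}
The projection $\DD_\CC \to \DD$ is open and preserves types and radii of convergence, so we may assume that $K$ is algebraically closed.

We may also assume that $r \in |K^\times|$. Otherwise, let $K'$ be a completed algebraic closure of $K(T)$ with the Gauss norm $|T| = r$. It suffices to check that the discs defining $x$ still have no common point over $K'$. A common point $z$ could be moved by less than $r$ so as to become algebraic over $K(T)$. As $z \notin K$, the element $T$ would then be algebraic over $K(z) \subseteq \calH(x)$. This field has the divisible value group $|K^\times|$, contradicting $r \notin |K^\times|$.

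Now rescale so that $r=1$. By Proposition~\ref{P:dichotomy}, Lemma~\ref{L:constant} applies to $M_L$ on $D(c,\gamma)$ for some $\gamma>1$. This disc is the inverse image of an open disc around $x$, on which the $s_i(M,\cdot)$ are therefore constant.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{P:dichotomy} depends on $\sigma_e$ acting trivially on the residue field of $L$. This fails at a point of type 2, and so does the conclusion: for $p \nmid b$ and $\pi^{p-1} = -p$, the module with solution $\exp(\pi t^b)$ is solvable of slope $b$ at $\eta_{0,1}$.
\end{remark}

\subsection{Controlling graphs} \label{subsec:graphs}

To recover \cite[Theorem~4.5.15]{kedlaya}, we need two further assertions from \cite[Theorem~11.3.2]{kedlaya-book}. First, the slopes of $\log R_i$ lie in $\bigcup_{j \leq n} \frac{1}{j}\ZZ$, and those of $\log(R_1\cdots R_n)$ lie in $\ZZ$. Second, over $\CC$, at an interior point of type 2 where $R_i$ is less than the diameter, the outgoing slopes of $\log(R_1\cdots R_i)$ have sum at most $0$. Here the $R_i$ are taken along each branch with respect to a suitable center.

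\begin{theorem} \label{T:graph}
Let $M$ be a module of rank $n$ on a closed disc $\DD$ over a nontrivially valued field $K$. Let $T$ be the smallest closed subtree of $\DD$ containing the Gauss point outside which all $s_i(M,\cdot)$ are locally constant.
\begin{enumerate}
\item[(a)]
The tree $T$ is finite and consists of points of types 2 and 3. In particular, it lies in a finite union of paths from points of type 2 to the Gauss point.
\item[(b)]
Each $\log s_i(M,\cdot)$ factors through the retraction onto $T$, and is continuous and piecewise affine on $T$ with slopes in $\bigcup_{j \leq n} \frac{1}{j}\ZZ$. The sum of these functions has integral slopes.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $K = \CC$. A point lies outside $T$ exactly when some open disc around it has constant radii. Directly from the definition, if $z$ lies above $y$, then $s_i(M,\cdot)$ is constant on the disc $D(z,s_i(M,y))$. So $T$ has no point of type 1, and by Theorem~\ref{T:disc} it has none of type 4. The same observation shows that along any upward path, $s_i$ is first constant and then equal to $R_i$; the two pieces agree where they meet because $R_i$ is continuous. Thus (b) follows from (a) and the facts just recalled.

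Let $y$ be a point of type 2, of diameter $r$, and let $R_1,\dots,R_m$ be the radii at $y$ which are less than $r$. By Lemma~\ref{L:constant}, a lower branch at $y$ misses $T$ if $R_1,\dots,R_m$ have slope $0$ along it. We note two cases in which this holds.

First, it holds for all but finitely many lower branches. For $p=0$, apply Proposition~\ref{P:standard}(e) to one cyclic vector, whose nonzero coefficients $a_j$ are units on all but finitely many of these branches. For $p>0$, do the same for $\varphi_*M$, where $\varphi$ is defined as in Lemma~\ref{L:small} but with $y = \eta_{a,r}$ and $R=r$. Formula \eqref{eq:push} remains valid at points close to $y$ in any lower branch not containing $a$, and we conclude as in that lemma.

Second, suppose that $y$ is interior to a segment of an upward path on which all $\log R_i$ are affine. For $i \leq m$, the two outgoing slopes of $\log(R_1\cdots R_i)$ along the segment cancel. The others are nonnegative by Proposition~\ref{P:standard}(b), and the total is at most $0$. So the slopes vanish along every branch off the segment.

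Together with piecewise affinity, these two cases show that each point of $T$ has a neighborhood in $T$ contained in finitely many segments issuing from that point. Since $T$ is compact, it is a finite tree. Finally, every point of type 3 lies above a point of type 2.
\end{proof}

\section{Berkovich curves}

It remains to pass from discs to curves.

\subsection{The convergence polygon}

\begin{defn}
Let $X$ be a rig-smooth analytic curve over $K$ with a weak triangulation $S$, and let $M$ be a module of rank $n$ on $X$. The skeleton $\Gamma_S$ consists of points of types 2 and 3, and each component of $X \setminus \Gamma_S$ becomes a disjoint union of open discs over $\CC$. For $y \notin \Gamma_S$, choose a lift of $y$ to one of these discs, and let $s_i(M,S,y)$ be the $i$-th radius of convergence of $M$ at the lift, divided by the radius of the disc. On $\Gamma_S$, one uses the intrinsic subsidiary radii instead. The numbers $\log s_i(M,S,y)$ are the slopes of the \emph{convergence polygon} at $y$ \cite{poineau-pulita, kedlaya}.
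\end{defn}

\begin{theorem} \label{T:curve}
Every point of $X$ of type 4 has a neighborhood on which the functions $s_1(M,S,\cdot),\dots,s_n(M,S,\cdot)$ are constant.
\end{theorem}
\begin{proof}
Such a point lies outside $\Gamma_S$, so it lifts to a point of type 4 in one of the open discs above. Apply Theorem~\ref{T:disc} on that disc, and use the fact that $X_\CC \to X$ is open.
\end{proof}

\begin{remark}
Poineau and Pulita \cite{poineau-pulita} show that the radii factor through the retraction onto a locally finite graph containing $\Gamma_S$. We have not used their theorem. Combined with Theorem~\ref{T:curve}, it shows that this graph can be chosen with no point of type 4, as in \cite[\S 5.3]{kedlaya}.
\end{remark}

\end{document}
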